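\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\OD}{\mathrm{OD}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\ran}{ran}

\begin{document}
\title{A note on countable covering and the HOD dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
This note gives a short proof of Goldberg's theorem \cite{Note} that a form of
Woodin's HOD dichotomy \cite{Woodin} holds above a strongly compact cardinal.
We write \(\OD\) for ``ordinal definable'' and \(\HOD\) for the inner model of
hereditarily \(\OD\) sets. Cardinality, cofinality and stationarity are
computed in \(V\) unless another model is named.

\begin{thm}[Goldberg]\label{thm:main}
If \(\kappa\) is strongly compact, then exactly one of these statements is true:
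\begin{enumerate}[(1)]
    \item Each singular cardinal \(\lambda\geq\kappa\) is singular in \(\HOD\)
    and satisfies \(\lambda^{+\HOD}=\lambda^+\).
    \item Every large enough regular cardinal is measurable in \(\HOD\).
\end{enumerate}
\end{thm}

In \cite{Note}, clause (1) is restricted to strong limit \(\lambda\); the
restriction was removed in \cite{SCOD}. The restricted version is deduced from
the covering theorem below, which we also prove. Say that \(\HOD\) has the
\emph{\(\lambda\)-cover property} if each set of fewer than \(\lambda\) ordinals
is contained in an \(\OD\) set of fewer than \(\lambda\) ordinals.
We recall the definition of \(\omega\)-strong measurability in the next section.

\begin{thm}[Goldberg]\label{thm:cover}
If \(\kappa\) is strongly compact, then one of these statements is true:
\begin{enumerate}[(1)]
    \item \(\HOD\) has the \(\lambda\)-cover property whenever
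    \(\lambda\geq\kappa\) is a strong limit cardinal.
    \item Every large enough regular cardinal is \(\omega\)-strongly measurable
    in \(\HOD\).
\end{enumerate}
\end{thm}

Like Goldberg, we begin by using stationary reflection to cover sets of size
less than \(\kappa\). The difference lies in the passage to larger sets.
The proofs of covering in \cite{Note} and \cite[\S2.2]{SCOD} apply strong
compactness a second time. They find a cover in an ultrapower, show that it lies
in \(\HOD\) relativized to the ultrafilter, and return to \(\HOD\) by
Vop\v{e}nka's theorem and a bound on the Vop\v{e}nka forcing. We replace all of
this with one elementary observation, Lemma~\ref{lma:cover}: if countable sets can
be covered, then the minimal counterexamples to covering have a small union, and
this union is \(\OD\), so it covers them. The lemma uses no large cardinals,
ultrafilters or forcing. Theorem~\ref{thm:main} needs even less, namely the few
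lines of Lemma~\ref{lma:cof}, which shorten an argument from \cite{SCOD}.

There are several earlier results that pass from countable sets to larger ones.
Magidor derived full covering from countable covering for inner models that
satisfy GCH and compute cofinalities correctly \cite[Theorem 2.33]{AM}.
Benhamou, Cummings, Goldberg, Hayut and Poveda \cite{BCGHP} showed that covering
for \(\HOD\) cannot first fail at a singular strong limit cardinal of uncountable
cofinality. Closest in spirit to Lemma~\ref{lma:cover} is Shelah's analysis, in
\(\mathrm{ZF}+\mathrm{DC}\), of the functions into an ordinal whose countable
subsets are wellordered \cite[\S1]{Shelah}. None of these results is used here.

\section{The proof}
Let \(S^\delta_\omega=\{\eta<\delta:\cf(\eta)=\omega\}\). A regular cardinal
\(\delta\) is \emph{\(\omega\)-strongly measurable in \(\HOD\)} if there is an
infinite \(\HOD\)-cardinal \(\gamma\) such that \((2^\gamma)^{\HOD}<\delta\) and no
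\(\OD\) sequence \(\langle S_\alpha:\alpha<\gamma\rangle\) partitions
\(S^\delta_\omega\) into stationary sets. Our first lemma is due to Woodin
\cite{Woodin}. For completeness we include the proof, which is Ulam's splitting
argument.

\begin{lma}\label{lma:ulam}
A cardinal \(\delta\) that is \(\omega\)-strongly measurable in \(\HOD\) is
measurable in \(\HOD\).
\end{lma}
\begin{proof}
It is enough to find a stationary \(\OD\) set \(T\subseteq S^\delta_\omega\) that
cannot be split into two stationary \(\OD\) sets. For then
\(\{Y\in P(\delta)\cap\HOD: T\setminus Y\text{ is nonstationary}\}\) belongs to
\(\HOD\) and is a \(\delta\)-complete nonprincipal ultrafilter there.

Suppose there is no such \(T\), and let \(\gamma\) be as in the definition.
Define \(T_t\) for the binary sequences \(t\in\HOD\) of length at most \(\gamma\),
starting from \(T_\emptyset=S^\delta_\omega\) and intersecting at limits.
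If \(T_t\) is stationary, let \((T_{t0},T_{t1})\) be its first partition into two
stationary sets in the canonical wellorder of \(\OD\). Otherwise let
\((T_{t0},T_{t1})=(T_t,\emptyset)\). Each \(\eta\in S^\delta_\omega\) defines a
branch \(b\in\HOD\) of length \(\gamma\) with \(\eta\in T_b\). There are fewer than
\(\delta\) such branches, so some \(T_b\) is stationary. The sets
\(T_{b\restriction\alpha}\setminus T_{b\restriction(\alpha+1)}\), for
\(\alpha<\gamma\), then form an \(\OD\) sequence of disjoint stationary sets.
Adding \(T_b\) to the first of them gives a partition of \(S^\delta_\omega\),
contrary to the choice of \(\gamma\).
\end{proof}

The next proposition is our only use of strong compactness.

\begin{prp}\label{prp:reflection}
Assume that \(\kappa\) is strongly compact and that arbitrarily large regular
cardinals fail to be \(\omega\)-strongly measurable in \(\HOD\). Then \(\HOD\) has
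the \(\kappa\)-cover property.
\end{prp}
\begin{proof}
Let \(a\) be a set of fewer than \(\kappa\) ordinals, and take a cardinal
\(\gamma\geq\kappa\) with \(a\subseteq\gamma\). By assumption, there are a regular
\(\delta>2^\gamma\) and an \(\OD\) partition
\(\vec S=\langle S_\alpha:\alpha<\gamma\rangle\) of \(S^\delta_\omega\) into
stationary sets. For \(\xi\) of uncountable cofinality, put
\[R_\xi=\{\alpha<\gamma:S_\alpha\cap\xi\text{ is stationary in }\xi\}.\]
This set is \(\OD\). Moreover \(|R_\xi|\leq\cf(\xi)\), since the disjoint sets
\(S_\alpha\) for \(\alpha\in R_\xi\) all meet a fixed club of size \(\cf(\xi)\).
So we need only find \(\xi\) with \(\omega<\cf(\xi)<\kappa\) and
\(a\subseteq R_\xi\).

Let \(j:V\to M\) be the ultrapower by a \(\kappa\)-complete fine ultrafilter on
\(P_\kappa(\delta)\), and let \(\xi=\sup j[\delta]\). The identity function
represents a superset of \(j[\delta]\) of \(M\)-cardinality less than
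\(j(\kappa)\), so \(\omega<\cf(\xi)\leq\cf^M(\xi)<j(\kappa)\).
Let \(C\) be any club in \(\xi\). As \(j\) is continuous at ordinals of cofinality
\(\omega\), the set \(j^{-1}[C]\) is \(\omega\)-closed and unbounded in \(\delta\).
It therefore meets every \(S_\alpha\), so \(C\) meets every \(j(S_\alpha)\).
Since \(j(a)=j[a]\), this shows that in \(M\), the ordinal \(\xi\) is as required
for \(j(a)\), \(j(\vec S)\) and \(j(\kappa)\). Now apply elementarity.
\end{proof}

This is the argument of \cite{Note}, phrased as the classical proof of
simultaneous reflection so that no derived ultrafilter is needed. Recovering a set
from the way a stationary partition reflects is an idea of Solovay, which Woodin
applied to \(\HOD\). It was adapted to strong compactness by Usuba \cite{Usuba}
and independently by Goldberg.

We come to the main lemma, which is a theorem of ZFC.

\begin{lma}\label{lma:cover}
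Let \(\mu\) be an infinite cardinal with \(\mu^\omega=\mu\). Call a set
\emph{small} if it is contained in an \(\OD\) set of at most \(2^\mu\) ordinals.
If every countable set of ordinals is small, then so is every set of at most
\(\mu\) ordinals.
\end{lma}
\begin{proof}
Suppose not, and fix an ordinal \(\gamma\) such that
\[F=\{f:\mu\to\gamma\mid \ran(f)\text{ is not small}\}\]
is nonempty. Let \(\vec B=\langle B_\xi:\xi<\zeta\rangle\) list the \(\OD\) subsets
of \(\gamma\) of size at most \(2^\mu\) in their canonical order. For \(f\in F\)
and countable \(s\subseteq\mu\), let \(f^*(s)\) be the least \(\xi\) with
\(f[s]\subseteq B_\xi\). Let \(I_i\) be the set of countable \(s\subseteq\mu\) with
\(i\in s\), and for \(f,g\in F\) define
\[g\prec f\iff \exists i<\mu\ \ \forall s\in I_i\ \ g^*(s)<f^*(s).\]
This relation is wellfounded: if \(i_n\) witnessed \(f_{n+1}\prec f_n\) for each
\(n<\omega\), then for \(s=\{i_n:n<\omega\}\) the ordinals \(f_n^*(s)\) would
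decrease forever. Let \(A\) be the union of the ranges of the \(\prec\)-minimal
elements of \(F\). Then \(A\) is \(\OD\) and is not small, so \(|A|>2^\mu\).

Take a large regular \(\chi\) and an elementary submodel \(X\) of \(H(\chi)\) of
size \(2^\mu\) that is closed under \(\mu\)-sequences and contains \(F\),
\(\vec B\) and all ordinals up to and including \(2^\mu\). Note that every element
of \(X\) of size at most \(2^\mu\) is a subset of \(X\). Since \(|A|>|X|\), there
are a minimal \(f\in F\) and an \(i<\mu\) with \(f(i)\notin X\).

For \(s\in I_i\) we have \(f^*(s)\notin X\), since otherwise
\(f(i)\in B_{f^*(s)}\subseteq X\). Let \(h(s)\) be the least ordinal in \(X\) above
\(f^*(s)\), which exists because \(\zeta\in X\). Thus
\begin{equation}\label{eq:gap}
X\cap[f^*(s),h(s))=\emptyset\qquad\text{for all }s\in I_i.
\end{equation}
As \(I_i\subseteq X\) and \(|I_i|=\mu\), the function \(h\) belongs to \(X\).
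The statement
\[\exists g\in F\ \ \forall s\in I_i\ \ g^*(s)<h(s)\]
is witnessed by \(f\), so by elementarity it has a witness \(g\in X\).
For each \(s\in I_i\), the ordinal \(g^*(s)\) is in \(X\), so \eqref{eq:gap} gives
\(g^*(s)<f^*(s)\). Hence \(g\prec f\), contradicting the minimality of \(f\).
\end{proof}

Both devices in this proof are old. The wellfoundedness of \(\prec\) is the fact
underlying the Galvin--Hajnal norm \cite{GH}, on which \cite{Shelah} also relies.
Rounding a function up into a small set is familiar from proofs of the
Erd\H{o}s--Rado theorem and from the construction of exact upper bounds in pcf
theory \cite{AM}.

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
If (2) is false, Proposition~\ref{prp:reflection} gives the \(\kappa\)-cover
property. Let \(\lambda>\kappa\) be a strong limit cardinal and let \(a\) be a set
of fewer than \(\lambda\) ordinals. Lemma~\ref{lma:cover} applies with
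\(\mu=2^{|a|+\kappa}\), and it covers \(a\) by an \(\OD\) set of size at most
\(2^\mu<\lambda\).
\end{proof}

For Theorem~\ref{thm:main} we only need small \(\OD\) cofinal subsets of
ordinals. When \(\lambda\) is a strong limit, as in \cite{Note}, the
\(\lambda\)-cover property supplies them. The following direct argument bypasses
Lemma~\ref{lma:cover} and handles all singular \(\lambda\).

\begin{lma}\label{lma:cof}
Let \(\kappa\) be an infinite cardinal, and assume that each countable set of
ordinals is contained in an \(\OD\) set of size at most \(\kappa\). Then each limit
ordinal \(\theta\) has an \(\OD\) cofinal subset of size at most
\(\kappa\cdot\cf(\theta)\).
\end{lma}
\begin{proof}
For \(\eta\) of cofinality \(\omega\), let \(c_\eta\) be the first \(\OD\) cofinal
subset of \(\eta\) of size at most \(\kappa\). We may assume
\(\cf(\theta)>\omega\). For \(\alpha<\theta\), the function
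\(\eta\mapsto\min(c_\eta\setminus\alpha)\) is regressive on
\(S^\theta_\omega\setminus(\alpha+1)\). By Fodor's lemma, applied along a club
\(C\subseteq\theta\) of ordertype \(\cf(\theta)\), it is bounded below \(\theta\) on
a stationary set. Let \(b(\alpha)\) be the least ordinal that bounds it on some
stationary set. Then \(\alpha\leq b(\alpha)<\theta\), so \(\ran(b)\) is an \(\OD\)
cofinal subset of \(\theta\).

The set \(D=\bigcup\{c_\eta:\eta\in C\cap S^\theta_\omega\}\) is cofinal in
\(\theta\). Replacing \(\alpha\) by \(\min(D\setminus\alpha)\) does not change
\(c_\eta\setminus\alpha\) for \(\eta\in C\cap S^\theta_\omega\), so it does not
change \(b(\alpha)\). Thus \(\ran(b)=b[D]\), and
\(|D|\leq\kappa\cdot\cf(\theta)\).
\end{proof}

The function \(b\) is essentially the one in \cite[\S2.2]{SCOD}. There it is
iterated transfinitely to produce a family of stationary sets, which is then
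counted. Our contribution is to notice that its range is already the desired set.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The alternatives exclude each other, since (1) yields arbitrarily large regular
cardinals that are successor cardinals in \(\HOD\). Assume (2) is false.
By Lemma~\ref{lma:ulam} and Proposition~\ref{prp:reflection}, \(\HOD\) has the
\(\kappa\)-cover property. Let \(\lambda\geq\kappa\) be singular, so that
\(\lambda>\kappa\). A limit ordinal \(\theta\) with
\(\lambda\leq\theta<\lambda^+\) has cofinality less than \(\lambda\).
By Lemma~\ref{lma:cof}, it has a cofinal subset in \(\HOD\) of size, and hence of
ordertype, less than \(\lambda\). So no ordinal in \([\lambda,\lambda^+)\) is a
regular cardinal of \(\HOD\). It follows that \(\lambda\) is singular in \(\HOD\)
and that \(\lambda^{+\HOD}=\lambda^+\).
\end{proof}

Because Lemmas~\ref{lma:cover} and~\ref{lma:cof} ask only for covers of countable
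sets, both theorems remain true for \(\lambda>\kappa\) if \(\kappa\) is merely
\(\omega_1\)-strongly compact, meaning that every \(\kappa\)-complete filter
extends to a countably complete ultrafilter. To see this, run the proof of
Proposition~\ref{prp:reflection} for countable \(a\), with \(\kappa^+\) in place of
\(\kappa\) and a countably complete fine ultrafilter on \(P_{\kappa^+}(\delta)\).
For Theorem~\ref{thm:main}, this extension is already in \cite{SCOD}.

\end{document}
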